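# Static asymptotically locally hyperbolic manifolds with several ends

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gravel proved that a complete analytic static asymptotically locally hyperbolic (ALH) metric on $\mathbb R\times\Sigma$, with $\Sigma$ a surface of genus at least two, is the double of a static black hole. We prove a doubling theorem in every dimension $n\ge3$ for static ALH manifolds with at least two ends. The only topological assumption is that the fundamental group of one end has image of finite index. We show that this assumption cannot be dropped. By gluing a small black hole into the Horowitz–Myers soliton, we construct two-ended examples that are not doubles, and examples with any larger number of ends.

## 1. Introduction

Throughout, $n\ge3$ and $M^n$ is smooth and connected, but not necessarily orientable. A metric $g$ is *static* if there is a function $f\not\equiv0$, the *potential*, with $-(\Delta f)g+\nabla^2f-f\,\mathrm{Ric}=0$. We assume nothing about the sign or growth of $f$.

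Call a complete noncompact $(M,g)$ with compact or empty boundary *weakly ALH* if:

- its sectional curvatures tend to $-1$ at infinity;
- for some compact domain $K$ we have $\overline{M\setminus K}\cong[0,\infty)\times N$, where $N$ is closed and every slice has positive mean curvature for the normal pointing to infinity.

The components of $M\setminus K$ are the *ends*. Every ALH manifold in the sense of [Gr], with any decay rate and any type of conformal infinity, is weakly ALH. A *static black hole* is a static weakly ALH manifold with nonempty boundary on which $f=0$.

A static metric has constant scalar curvature [Co]. Here the constant is $-n(n-1)$, so
$$\nabla^2f=f(\mathrm{Ric}+ng),\qquad \Delta f=nf. \tag{1}$$
Along geodesics (1) is a linear ODE, so a potential is determined by its 1-jet at a point. Hence $Z=f^{-1}(0)$ is a properly embedded, two-sided, totally geodesic hypersurface, and $|\nabla f|$ is a positive constant on each component.

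Let $\mathcal H$ be the union of the compact components of $Z$. By the maximum principle they lie in $K$, so there are finitely many. We call the components of $M\setminus\mathcal H$ *chambers*.

### Previous results

The best doubling theorem we know is Gravel's [Gr, Theorem 1.3], stated in the abstract. She also proved that a static ALH black hole with product topology is determined by its boundary metric [Gr, Theorem 1.2].

When $f>0$ and the associated spacetime has a regular conformal compactification, topological censorship shows that conformal infinity is connected and carries the fundamental group [GSWW, CS].

Black holes localized in the Horowitz–Myers soliton were predicted in [AMW] and constructed numerically in [FT]. We know of no earlier existence proof. Static gluing constructions with a *positive* cosmological constant appear in [LR, MB].

### New results

**Theorem 1 (doubling).** *Let $(M^n,g,f)$ be static and weakly ALH, without boundary and with at least two ends. The following are equivalent.*

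*(a) For some end $E$, the image of $\pi_1(E)$ has finite index in $\pi_1(M)$.*

*(b) Some component $\Sigma$ of $\mathcal H$ separates $M$, and $\pi_1(\Sigma)$ surjects onto the fundamental group of one side.*

*(c) $Z$ is compact and connected, and $\pi_1(Z)\to\pi_1(M)$ is onto.*

*If they hold, then $M$ has exactly two ends and is the double of the static black hole $\{f\ge0\}$.*

Condition (a) holds if $M\cong\mathbb R\times N$ for any closed $N$, and also whenever $\pi_1(M)$ is finite. So Theorem 1 contains Gravel's theorem and removes its assumptions on dimension, genus, product structure and analyticity. It also shows that $f$ has no zeros off the doubling hypersurface.

**Corollary 2.** *Let $\Omega_1,\Omega_2$ be static black holes with connected, isometric boundaries. If $\pi_1(\partial\Omega_1)\to\pi_1(\Omega_1)$ is onto, then $\Omega_1$ and $\Omega_2$ are isometric.*

Nothing is assumed about the topology of $\Omega_2$. The next theorem needs no topological hypothesis at all.

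**Theorem 3 (structure).** *Let $(M^n,g,f)$ be static and weakly ALH, without boundary. Every chamber $P$ contains exactly one end $E$, and $\pi_1(E)\to\pi_1(P)$ is onto. If $M$ has at least two ends, its potential is unique up to a constant factor.*

**Theorem 4 (examples).** *Let $n\ge3$ and $n/2<q<n$. The following complete static $n$-manifolds exist, each ALH at rate $q$ with flat toroidal ends.*

*(i) A black hole $\Omega$ diffeomorphic to $\mathbb R^2\times T^{n-2}$ minus an open ball, with $f>0$ in the interior, asymptotic to the Horowitz–Myers soliton.*

*(ii) A two-ended manifold without boundary in which $Z$ is a single sphere and the two sides of $Z$ are not isometric.*

*(iii) For each $k\ge3$, a manifold without boundary with exactly $k$ ends.*

*The manifolds in (ii) and (iii) are not doubles of static black holes.*

Thus the topological hypotheses in Theorem 1 and Corollary 2 cannot be dropped in any dimension. We do not know whether such examples exist with hyperbolic conformal infinity.

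*Remark.* For $n=3$, Harvie and Wang [HW] proved uniqueness of the toroidal Kottler black holes in the absence of spherical horizons. Theorem 4(i) shows that spherical horizons do occur. It is therefore incompatible with the unrestricted uniqueness statement [ACD, Theorem 3.8]. That statement is tied to the assertion that continuous symmetries of conformal infinity extend to any Einstein filling, for which counterexamples were recently given in [SB]. We use none of these results.

## 2. Reflections

**Lemma 5.** *Let $(g,f)$ solve (1). On one or both sides of $Z$ write $g=dt^2+h_t$ in Fermi coordinates, and put $\kappa=\partial_tf|_{t=0}\neq0$.*

*(i) The Taylor series in $t$ of $h_t$ and $f$ are determined by $h_0$ and $\kappa$. The first is even and the second is odd.*

*(ii) If $\partial M=\emptyset$, then $g$ is real analytic, and $h_t=h_{-t}$ near each point of $Z$.*

This is essentially known [Ch, Gr]. We include a proof.

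*Proof.* Put $A=\frac12h'$ and $H=\operatorname{tr}_hA$. Then (1) gives
$$f''=nf-Hf'-\Delta_hf,\qquad (fA)'=f(\mathrm{Ric}_h+2A^2-HA+nh)-\nabla_h^2f .$$
The first Taylor coefficients are $h_0$, $h_1=0$, $f_0=0$, $f_1=\kappa$. Suppose the coefficients are known through order $m\ge1$. The $t^{m-1}$ term of the first equation determines $f_{m+1}$. The $t^m$ term of the second then determines $\frac12(m+1)^2\kappa h_{m+1}$. Since $(h_{-t},-f(-t,\cdot))$ solves the same equations with the same data, (i) follows.

Einstein metrics are analytic in normal coordinates [DK], and hence so are their totally geodesic submanifolds. Away from $Z$, $M$ is totally geodesic in the Einstein metric $g+f^2d\tau^2$, so $g$ is analytic there.

Near $Z$, use $(t,\theta)$ with $t\ge0$ as polar coordinates. By (i), the Einstein metric $dt^2+\kappa^{-2}f^2d\theta^2+h_t$ is smooth at $t=0$. Its slice $\theta\in\{0,\pi\}$ and its axis are totally geodesic, so $dt^2+h_{|t|}$ is analytic. The same holds for $dt^2+h_{-|t|}$. The two have the same Taylor series, so they agree near the given point. ∎

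Let $\tilde M$ be the universal cover, with lifts $\tilde f,\tilde Z,\tilde{\mathcal H}$. Each component of $\tilde Z$ divides $\tilde M$ into two sides.

**Lemma 6.** *Suppose $M$ is complete without boundary. For each component $S$ of $\tilde Z$ there is an isometric involution $r_S$ of $\tilde M$ that fixes $S$ pointwise, exchanges its sides, and satisfies $\tilde f\circ r_S=-\tilde f$.*

*Proof.* An isometry between connected open subsets of a complete, simply connected analytic manifold extends globally [KN, VI.6]. Extend the local reflection of Lemma 5. The stated properties follow because isometries and potentials are determined by their 1-jets, and $S$ is complete and totally geodesic. ∎

## 3. Proof of Theorem 3

A chamber containing no end lies in $K$, and $f$ vanishes on its boundary. Then $\int(|\nabla f|^2+nf^2)=0$ on it, which is impossible. So each chamber $P$ contains an end $E$.

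Let $\pi:\hat M\to M$ be the cover corresponding to the image of $\pi_1(E)$. Then $E$ lifts diffeomorphically to some $\hat E$. Let $\hat P$ be the component of $\pi^{-1}(P)$ containing $\hat E$, and put $W=\pi^{-1}(K)$. We write $f$ also for its lift.

**Claim.** *$\hat P$ contains no component of $\hat M\setminus W$ other than $\hat E$.*

We may assume that $\hat M\setminus W\ne\hat E$.

**Step 1: an outermost minimizer.** Minimize perimeter in $\hat M$ among sets $U$ with
$$\hat E\subset U\subset\hat E\cup W .$$
The competitor $\hat E$ has finite perimeter. By BV compactness and lower semicontinuity, the minimizers form a nonempty compact subset of $L^1_{\rm loc}$. Fix a finite measure $m$ on $\hat M$ with smooth positive density, and choose a minimizer $U$ with $m(U)$ maximal. Let $\Sigma\neq\emptyset$ be the support of its boundary.

The associated varifold minimizes area to first order in $W$. Such a varifold cannot touch a strictly mean convex boundary [Wh, Theorem 1], so $\Sigma\subset\operatorname{int}W$.

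The geometry of $\hat M$ is uniformly bounded near $W$. By monotonicity, each unit ball centered on $\Sigma$ contains a definite amount of area. The total area is finite, so $\Sigma$ is compact.

**Step 2: $\Sigma$ is smooth.** Its singular set has Hausdorff dimension at most $n-8$ [Si]. Consequently there are cutoffs $\zeta_j\to1$, compactly supported in $\Sigma_{\rm reg}$, with $\int_\Sigma|\nabla\zeta_j|^2\to0$.

On any hypersurface with unit normal $\nu$, second fundamental form $A$ and mean curvature $H$, (1) gives
$$\Delta_\Sigma f+\mathrm{Ric}(\nu,\nu)f=-H\,\nu(f). \tag{2}$$
Insert $\zeta_jf$ in the stability inequality and use (2) with $H=0$:
$$\int_\Sigma|A|^2f^2\zeta_j^2\le\int_\Sigma f^2|\nabla\zeta_j|^2\to0 .$$
Thus $fA=0$. Where $f$ vanishes on an open subset of $\Sigma_{\rm reg}$, that subset lies in the totally geodesic zero set of $f$. Hence $A=0$ on all of $\Sigma_{\rm reg}$.

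Let $C$ be a tangent cone of $\Sigma$. Blow-ups converge smoothly near regular points of $C$, so $C_{\rm reg}$ is totally geodesic. Each component of $C_{\rm reg}$ is therefore open and closed in $\Pi\setminus C_{\rm sing}$ for some hyperplane $\Pi$ through the origin. This set is connected, because $\dim C_{\rm sing}\le n-8$. So $C$ is a union of hyperplanes. Two distinct ones would produce a singular set of dimension $n-2$. Hence $C$ is a single hyperplane, and $\Sigma$ is smooth by De Giorgi's theorem.

**Step 3: $f=0$ on $\Sigma$.** We use the deformation of Galloway [Ga] and Huang–Martin–Miao [HMM]. Suppose $f\not\equiv0$ on a component $\Sigma_0$. By (2) and $A=0$, $f$ is in the kernel of the nonnegative Jacobi operator. It is thus a first eigenfunction, and we may assume $f>0$ on $\Sigma_0$.

Move $\Sigma_0$ out of $U$ with normal velocity $f$. This is the unit normal geodesic flow of $f^{-2}g$. By (2),
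$$\partial_tH=H\nu(f)-|A|^2f,\qquad \partial_tf=f\nu(f),\qquad \partial_t(H/f)=-|A|^2 .$$
So $H\le0$ for small $t>0$, and area does not increase. We obtain a minimizer with larger measure $m$, a contradiction.

**Step 4: conclusion.** Each component of $\Sigma$ is a compact component of $\pi^{-1}(Z)$, so $\pi(\Sigma)\subset\mathcal H$. The connected set $\hat P$ therefore misses $\Sigma$. It contains $\hat E$, so it lies in $U$ up to a null set. This proves the Claim.

Since $\hat P\to P$ is a covering, the Claim shows that $E$ is the only end in $P$ and that the covering has degree one. Thus $\pi_1(E)$ and $\pi_1(P)$ have the same image in $\pi_1(M)$.

If $\mathcal H=\emptyset$, this is the required surjectivity. Otherwise, let $\bar P$ be the metric completion of $P$. By Lemma 5, its double is static and weakly ALH, with $P$ as a chamber. The double retracts onto $\bar P$, so $\pi_1(P)$ injects into its fundamental group. The preceding paragraph, applied to the double, shows that $\pi_1(E)\to\pi_1(P)$ is onto.

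Finally, if $M$ has at least two ends, then $\Sigma$ exists, and it was chosen without reference to $f$. Every potential vanishes on $\Sigma$, and so is determined by its normal derivative at one point. ∎

## 4. Proofs of Theorem 1 and Corollary 2

By Theorem 3, $\mathcal H\ne\emptyset$. Call the components of $\tilde{\mathcal H}$ *walls*. Let $T$ be the graph whose vertices are the components of $\tilde M\setminus\tilde{\mathcal H}$ and whose edges are the walls. Every wall separates, so $T$ is a tree. The group $\pi_1(M)$ acts on $T$ with finitely many orbits of vertices and edges.

**Lemma 7.** *If $S$ is a wall and $\tilde Z\neq S$, then $T$ is unbounded on both sides of the edge $S$.*

*Proof.* The potentials of $\mathbb H^n$ are restrictions of linear functions on Minkowski space, and their zero sets are connected or empty. So $g$ is not hyperbolic. Let $\mathcal D$ be the norm of the difference between the curvature tensor of $g$ and that of constant curvature $-1$. For some $c>0$, the set $\{\mathcal D\ge c\}\subset M$ is nonempty and compact.

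We first show that each reflection $r$ from Lemma 6 maps walls to walls. A wall $S_1$ lies within bounded distance of $\{\mathcal D\ge c\}\subset\tilde M$. Since $\mathcal D$ is invariant under isometries, so does $r(S_1)$. Thus $r(S_1)$ projects onto a bounded, hence compact, component of $Z$.

Let $S'\ne S$ be a component of $\tilde Z$, and let $D$ be the open side of $S$ containing $S'$. The reflection $r_S$ maps $\bar D$ onto $\tilde M\setminus D$. The reflection $r_{S'}$ maps this set into the open side of $S'$ not containing $S$, which lies in $D$. So $F=r_{S'}r_S$ satisfies $F(\bar D)\subset D$.

The walls $F^j(S)$, $j\ge0$, therefore bound strictly nested sides, and $T$ is unbounded on the side $D$. Applying $r_S$ gives the other side. ∎

**(a) implies (c).** The image of $\pi_1(E)$ fixes a vertex, so that vertex has a finite orbit. Every vertex is within bounded distance of this orbit, so $T$ is bounded. By Lemma 7, $\tilde Z$ is a single wall. This is equivalent to (c).

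**(b) implies (c).** Let $\Omega$ be the side in (b), and let $\tilde\Omega$ be a component of its preimage. Then $\partial\tilde\Omega$ is a single wall $S$. The deck group of $\tilde\Omega\to\Omega$ preserves $S$ and has finitely many orbits on the walls in $\tilde\Omega$. So $T$ is bounded on that side of $S$, and Lemma 7 gives $\tilde Z=S$.

**Consequences of (c).** The sides of $S=\tilde Z$ are $\{\tilde f>0\}$ and $\{\tilde f<0\}$. Conjugating $r_S$ by a deck transformation does not change its 1-jet along $S$. Hence $r_S$ commutes with the deck group. It descends to an isometric involution of $M$ that fixes $Z$ and exchanges $\{f>0\}$ with $\{f<0\}$.

So $M$ is the double of $\{f\ge0\}$. Theorem 3 shows that $M$ has two ends and that (a) holds with index one. The retraction of the double onto one side gives (b). ∎

**Proof of Corollary 2.** Scale the two potentials to have inward normal derivatives $1$ and $-1$, and glue $\Omega_1$ to $\Omega_2$ by the boundary isometry. By Lemma 5(i), the metric and potential are smooth. The resulting manifold satisfies (b). By Theorem 1, $Z$ is the gluing hypersurface, and the reflection exchanges $\Omega_1$ and $\Omega_2$. ∎

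## 5. Two linear lemmas

We construct the black hole of Theorem 4 through an Einstein metric in dimension $n+1$.

Let $O(2)$ act by $\tau\mapsto\pm\tau+c$ on circles of period $\beta$, which may collapse along an axis of codimension two. An invariant smooth metric has the form $G=f^2d\tau^2+g$. The fixed set of $\tau\mapsto-\tau$ is the double of the orbit space. On it $g$ is smooth and even, while $f$, the normal component of $\partial_\tau$, is smooth and odd. On the axis,
$$|\nabla f|=2\pi/\beta. \tag{3}$$
The equation $\mathrm{Ric}_G=-nG$ is equivalent to (1). The equation $\mathrm{Ric}_G=0$ is equivalent to $\nabla^2f=f\,\mathrm{Ric}$ and $\Delta f=0$.

Put $Bh=-\operatorname{div}h+\frac12d\operatorname{tr}h$ and $\delta^*\omega=\frac12\mathcal L_{\omega^\sharp}G$. Let $\Delta_L$ be the Lichnerowicz Laplacian and $L=\Delta_L+2n$. We use the standard identities
$$D\mathrm{Ric}(h)=\tfrac12\Delta_Lh-\delta^*Bh,\qquad 2B\delta^*=\nabla^*\nabla-\mathrm{Ric},\qquad \operatorname{tr}\Delta_L=\nabla^*\nabla\operatorname{tr}.$$
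If $G$ is Einstein, then also $B\Delta_L=(\nabla^*\nabla+\mathrm{Ric})B$.

Fix $q\in(n/2,n)$ and $\alpha\in(0,1)$. Suppose $G$ is asymptotically hyperbolic and smoothly conformally compact, with defining function $V^{-1}$. Lee [Le, Theorem C and Proposition D] proved that
$$L:V^{-q}C^{2,\alpha}\to V^{-q}C^{0,\alpha}$$
is Fredholm of index zero, with kernel equal to the $L^2$ kernel. Since $q>n/2$, its image is the $L^2$-orthogonal complement of its kernel. Averaging gives:

**(F)** *If a compact group acts isometrically and $\ker L$ contains no nonzero invariant tensor, then $L$ is an isomorphism on invariant tensors.*

### The soliton

On $M_0=\mathbb R^2\times(\mathbb R/\ell\mathbb Z)^{n-2}$ use polar coordinates $(s,\phi)$ and flat coordinates $z$. The Horowitz–Myers soliton [HM] is
$$g_0=ds^2+J^2d\phi^2+V^2|dz|^2,\qquad V=\cosh^{2/n}\tfrac{ns}2,\qquad J=\tfrac2nV\tanh\tfrac{ns}2 .$$
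The metric $G_0=V^2d\tau^2+g_0$ on $S^1\times M_0$ is smoothly conformally compact and satisfies $\mathrm{Ric}=-nG_0$. Its curvature differs from the hyperbolic one by $O(V^{-n})$, and $\Delta s=n\coth(ns)$.

From now on, *invariant* refers to the group $O(2)_\tau\times O(2)_\phi\times\{z\mapsto\pm z\}$. For invariant tensors on $S^1\times M_0$, the period of $\tau$ is irrelevant.

**Lemma 8.** *If $\ell$ is small, the operator $L_0$ of $G_0$ has no nonzero invariant tensor in its kernel.*

Compare [CDK]. We give a direct proof.

*Proof.* Let $h$ be invariant with $L_0h=0$. Each Fourier component $h_\xi$ in $z$ is also in the kernel. Since $L_0=\nabla^*\nabla-2\mathring R$,
$$\int|\nabla h_\xi|^2\le\int(2+CV^{-n})|h_\xi|^2,$$
where $C$ depends only on $n$. From $\Delta s\ge n$ and integration by parts,
$$\int|\nabla_{\partial_s}h_\xi|^2\ge\frac{n^2}4\int|h_\xi|^2\ge\frac94\int|h_\xi|^2 .$$
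For $\xi\ne0$, the Killing field $Y=|\xi|^{-1}\xi\cdot\partial_z$ satisfies $|Y|=V$, $|\nabla Y|_{\rm op}\le V$ and $\mathcal L_Yh_\xi=i|\xi|h_\xi$. So $|\nabla_{Y/V}h_\xi|\ge(|\xi|/V-2)_+|h_\xi|$. Combining these estimates,
$$\int\Big(\tfrac14-CV^{-n}+(|\xi|/V-2)_+^2\Big)|h_\xi|^2\le0 .$$
Since $|\xi|\ge2\pi/\ell$, the bracket is everywhere positive for small $\ell$. Thus $h$ is independent of $z$.

With $y=(z,\tau)$, invariance now gives
$$h=a(s)\,ds^2+b(s)J^2d\phi^2+V^2c_{ij}(s)\,dy^idy^j,\qquad a(0)=b(0).$$
We have $(\nabla^*\nabla+2n)\operatorname{tr}h=0$ and $(\nabla^*\nabla+n)Bh=0$. By decay, $\operatorname{tr}h=0$ and $Bh=0$. So $h$ solves the linearized Einstein equation.

Put $\eta=\frac12\int_0^sa$. The tensor $h-\mathcal L_{\eta\partial_s}G_0$ is tangential to the level sets of $s$. As an endomorphism it is
$$k=\operatorname{diag}\big(b-2\eta J'/J,\ c-2\eta(V'/V)I\big),$$
which is smooth up to $s=0$.

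For an Einstein metric $ds^2+g_s$ with translation-invariant slices, the shape operator satisfies $A'+(\operatorname{tr}A)A=nI$. Here $k$ commutes with $A$, so the variation of $A$ is $k'/2$. Therefore
$$k''+n\coth(ns)\,k'+(\operatorname{tr}k')A=0 .$$
The trace gives $(\sinh^2(ns)\operatorname{tr}k')'=0$, so $\operatorname{tr}k'=0$. Then $(\sinh(ns)k')'=0$, so $k$ is constant.

The first entry of $k$ is $b(0)-a(0)=0$, while $k\to-2\eta(\infty)I$ at infinity. Hence $k=0$. Finally, $\operatorname{tr}h=0$ gives $(\eta\sinh(ns))'=0$. So $\eta=0$ and $h=0$. ∎

Fix such an $\ell$.

### The Schwarzschild metric

Let $e$ be the Euclidean metric on $\mathbb R^n$ and $r=|x|$. Put
$$v=r^{2-n},\qquad g=(1+v)^{4/(n-2)}e,\qquad f=\frac{1-v}{1+v}.$$
With the period $\beta$ given by (3), $G_S=f^2d\tau^2+g$ on $\{r\ge1\}$ is a smooth Ricci-flat metric on $\mathbb R^2\times S^{n-1}$. The doubled orbit space is $\mathbb R^n\setminus\{0\}$, with reflection $\iota(x)=x/r^2$. Fix
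$$\frac{n-2}2<\mu<n-2,\qquad \mu'=n-2-\mu\in\Big(0,\frac{n-2}2\Big).$$

**Lemma 9.** *Suppose $\Delta_Lh=0$ on $G_S$ and $|h|=O(r^{-\mu})$. If $h$ is invariant under $O(2)_\tau$ and $x\mapsto-x$, then $h=0$.*

The proof linearizes the conformal doubling argument of Bunting and Masood-ul-Alam [BM].

*Proof.* Unwrapping $\tau$ and applying interior estimates gives $\nabla^jh=O(r^{-\mu-j})$. All decay estimates below hold with derivatives in this sense.

Since $\nabla^*\nabla Bh=0$, the maximum principle gives $Bh=0$. So $G_S+th$ is Ricci-flat to first order in $t$. It defines a solution $(\dot g,\dot f)$ of the linearized static equations on $\mathbb R^n\setminus\{0\}$, with $\iota^*\dot g=\dot g$ and $\iota^*\dot f=-\dot f$.

**Step 1: conformal equations.** For any solution of $\nabla^2f=f\,\mathrm{Ric}$, $\Delta f=0$ with $|f|<1$, define
$$\gamma^\pm=\Big(\frac{1\pm f}2\Big)^{4/(n-2)}g,\qquad \gamma=\gamma^+,\qquad v=\frac{1-f}{1+f},\qquad w=v^{-2/(n-2)} .$$
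Then $\gamma^-=w^{-2}\gamma$, both metrics are scalar flat, and $\Delta_\gamma v=0$.

Write $^\circ$ for the trace-free part. The formula $\mathrm{Ric}^\circ_{u^{-2}g}=\mathrm{Ric}^\circ_g+(n-2)u^{-1}(\nabla^2u)^\circ$ gives
$$(1\pm f)^2\mathrm{Ric}_{\gamma^\pm}=(1-f^2)\mathrm{Ric}_g+\frac{2n}{n-2}(df\otimes df)^\circ .$$
The right side does not depend on the sign. Using the same formula for $\gamma^-=w^{-2}\gamma$, we obtain
$$\mathrm{Ric}_{\gamma^-}=w^{n-2}\mathrm{Ric}_\gamma,\qquad (n-2)(\nabla^2_\gamma w)^\circ=(w^{n-1}-w)\mathrm{Ric}_\gamma. \tag{4}$$

For Schwarzschild, $\gamma=e$ and $w=r^2$. Let $k,\psi,\mathcal R$ be the variations of $\gamma,w,\mathrm{Ric}_\gamma$. Then $\mathcal R$ is trace-free and divergence-free. Linearizing the second identity in (4) gives
$$\frac{w^{n-1}-w}{n-2}\,\mathcal R=x\cdot\partial k+\mathcal L_Ye+\lambda e,\qquad Y_j=\tfrac12\partial_j\psi-x^lk_{jl}, \tag{5}$$
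for some function $\lambda$. Here $x\cdot\partial$ acts on Cartesian components.

The map $\iota$ exchanges $\gamma^\pm$ and sends $w$ to $1/w$. Hence
$$\iota^*\mathcal R=w^{n-2}\mathcal R,\qquad \iota^*k=w^{-2}\big(k-2(\psi/w)e\big),\qquad \iota^*(\psi/w)=-\psi/w. \tag{6}$$

**Step 2: $k$ is a Lie derivative.** The definitions, (5) and (6) give these bounds:

| | $k$ | $\psi$ | $Y$ | $\mathcal R$ |
|---|---|---|---|---|
| $r\to\infty$ | $O(r^{-\mu})$ | $O(r^{2+\mu'})$ | $O(r^{1+\mu'})$ | $O(r^{2-2n+\mu'})$ |
| $r\to0$ | $O(r^{-\mu'})$ | $O(r^{2-\mu'})$ | $O(r^{1-\mu'})$ | $O(r^{-2-\mu'})$ |

Pair (5) with $\mathcal R$ and integrate over $\mathbb R^n\setminus\{0\}$. The term $\lambda e$ contributes nothing. The term $\mathcal L_Ye$ contributes only boundary terms, and these vanish because $r^{n-1}|\mathcal R||Y|\to0$ at both ends. By (6), the integrable density $(w^{n-1}-w)|\mathcal R|^2dx$ is odd under $\iota$. Therefore
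$$\int\langle\mathcal R,x\cdot\partial k\rangle\,dx=0. \tag{7}$$

The table shows that $k$ and $x\cdot\partial k$ belong to $\dot H^1(\mathbb R^n)$. Since $C_c^\infty(\mathbb R^n\setminus\{0\})$ is dense in this space, the linearized scalar curvature of $k$ vanishes distributionally on all of $\mathbb R^n$.

Define $k^\perp$ by
$$\widehat{k^\perp}=p_\xi\,\hat k\,p_\xi,\qquad p_\xi=I-\xi\otimes\xi/|\xi|^2 .$$
The map $k\mapsto k^\perp$ is an orthogonal projection in $\dot H^1$ and commutes with dilations. The difference $\hat k-\widehat{k^\perp}$ has the form $\xi\otimes u+u\otimes\xi$. So $k$ and $k^\perp$ have the same linearized curvature tensor.

Since $k^\perp$ is divergence-free, its linearized scalar curvature is $-\Delta\operatorname{tr}k^\perp$. Thus $\operatorname{tr}k^\perp=0$ and $\mathcal R=-\frac12\Delta k^\perp$. Now (7) reads
$$0=\frac12\langle k^\perp,x\cdot\partial k\rangle_{\dot H^1}=\frac14\frac d{dt}\Big|_{t=1}\|k^\perp(t\,\cdot)\|^2_{\dot H^1}=-\frac{n-2}4\|k^\perp\|_{\dot H^1}^2 .$$
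So the linearized curvature tensor of $k$ vanishes. As $\mathbb R^n\setminus\{0\}$ is simply connected, Saint-Venant's theorem gives $k=\mathcal L_Xe$ for a smooth vector field $X$.

**Step 3: $h$ is a Lie derivative.** Put $\psi_0=\psi-X(w)$. The pair $(0,\psi_0)$ solves the same linearized equations as $(k,\psi)$. By (5), $(\partial^2\psi_0)^\circ=0$, so $\psi_0=ar^2+b\cdot x+c$. The linearization of $\Delta_\gamma v=0$ says that $r^{-n}\psi_0$ is harmonic, so $c=0$.

Replace $X$ by $X+\frac12(ax+b)$. Then
$$\dot g=\mathcal L_Xg-ag,\qquad \dot f=X(f).$$
On $\{r=1\}$ we have $\dot f=0$, so $X$ is tangent to this sphere. The variation of $|\nabla f|^2$ there is therefore $a|\nabla f|^2$. By (3) this variation is zero, so $a=0$.

Average $X$ over $\iota$ and $x\mapsto-x$. In Fermi coordinates about $\{r=1\}$, its normal part is then odd and its tangential part is even. Hence $X$ defines a smooth $O(2)_\tau$-invariant field on $\mathbb R^2\times S^{n-1}$, with $h=\mathcal L_XG_S$. Since $Bh=0$, we have $\nabla^*\nabla X=0$.

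**Step 4: $X$ is a rotation.** From $k=\mathcal L_Xe$ we get $\partial^2X=O(r^{-1-\mu})$ at infinity. So $\partial X$ tends to a skew matrix. Subtract the corresponding rotation, which is a Killing field. Then $\partial X=O(r^{-\mu})$. Since $X(-x)=-X(x)$, also $X=O(r^{1-\mu})$.

The equation $\nabla^*\nabla X=0$ now gives $\Delta_eX=O(r^{-2-\mu})$. Outside a ball, $X$ is thus the sum of a Newtonian potential of size $O(r^{-\mu})$ and a harmonic function of sublinear growth. So $X$ has a limit at infinity, which is zero by oddness. Since $|X|^2$ is subharmonic, $X=0$ and $h=0$. ∎

## 6. Proof of Theorem 4

### The approximate solution

Let $p\in M_0$ be the point $s=0$, $z=0$. Take normal coordinates $x$ at $p$, defined for $|x|<2r_0$. The symmetry group acts orthogonally on $x$ and contains $x\mapsto-x$. Also
$$G_0=d\tau^2+e+O(|x|^2).$$

Let $G_{S,\varepsilon}$ be the Schwarzschild metric with $v=(\varepsilon/|x|)^{n-2}$ and period $\varepsilon\beta$. Put $\sigma=\varepsilon^{(n-2)/n}$. Let $\chi$ be a fixed cutoff function of $|x|/\sigma$, equal to $1$ for $|x|\le\sigma$ and to $0$ for $|x|\ge2\sigma$. Set
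$$G_\varepsilon=\chi G_{S,\varepsilon}+(1-\chi)G_0 .$$
This is a smooth invariant metric on $S^1\times(M_0\setminus\{|x|<\varepsilon\})$, with the circles over $|x|=\varepsilon$ collapsed.

Let $\rho=\min(\operatorname{dist}_{g_0}(\cdot,p),r_0)$. For a fixed small $c$, the metric $\rho(y)^{-2}G_\varepsilon$ has uniformly bounded curvature and curvature derivatives on its $c$-ball about $y$. Pull back by the exponential map, which unwraps the short circles. On these balls define
$$\|h\|_{j,a}=\sup_y\ \rho(y)^aV(y)^q\Big(\sum_{i\le j}\rho(y)^i\sup|\nabla^ih|+\rho(y)^{j+\alpha}[\nabla^jh]_\alpha\Big).$$
Schauder estimates hold in these norms uniformly in $\varepsilon$. For fixed $\varepsilon$, they are equivalent to the norms in (F).

On $\sigma\le|x|\le2\sigma$, both metrics differ from $d\tau^2+e$ by $O(\sigma^2)$ in scaled norms, because $(\varepsilon/\sigma)^{n-2}=\sigma^2$. So the error $\mathcal E=\mathrm{Ric}(G_\varepsilon)+nG_\varepsilon$ is bounded in scaled norms and supported in $|x|\le2\sigma$. Hence
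$$\|\mathcal E\|_{0,\mu+2}\le C\sigma^{\mu+2}. \tag{8}$$

### The linear estimate

**Lemma 10.** *For small $\varepsilon$, the operator $L_\varepsilon$ of $G_\varepsilon$ is an isomorphism on invariant tensors, and $\|h\|_{2,\mu}\le C\|L_\varepsilon h\|_{0,\mu+2}$ with $C$ independent of $\varepsilon$.*

*Proof.* By (F), it suffices to prove the estimate. Suppose it fails. Then there are $\varepsilon_i\to0$ and invariant $h_i$ with $\|h_i\|_{2,\mu}=1$ and $\|L_{\varepsilon_i}h_i\|_{0,\mu+2}\to0$.

A subsequence converges in $C^2_{\rm loc}$ away from $S^1\times\{p\}$ to an invariant solution of $L_0h=0$ with $|h|\le\rho^{-\mu}V^{-q}$. The singularity is removable: cutting off at distance $t$ from $S^1\times\{p\}$ changes the weak equation by $O(t^{n-2-\mu})$. Lemma 8 gives $h=0$.

Let $\zeta$ be any fixed invariant cutoff that vanishes near $p$ and equals $1$ outside a small ball. Then $L_0(\zeta h_i)\to0$ in $V^{-q}C^{0,\alpha}$. By Lemma 8 and (F), $\zeta h_i\to0$ in $V^{-q}C^{2,\alpha}$.

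By the Schauder estimates, there are points $y_i$ where $\rho^\mu V^q|h_i|\ge c_0>0$. The preceding paragraph forces $\rho(y_i)\to0$. After passing to a subsequence, one of two cases occurs.

*Case 1: $\rho(y_i)/\varepsilon_i$ is bounded.* With respect to $\varepsilon_i^{-2}G_{\varepsilon_i}$, the tensors $\varepsilon_i^{\mu-2}h_i$ subconverge to a nonzero invariant solution of $\Delta_Lh=0$ on $G_S$ with $|h|\le r^{-\mu}$. This contradicts Lemma 9.

*Case 2: $\rho(y_i)/\varepsilon_i\to\infty$.* Rescale by $\rho(y_i)$ instead. The limit is a nonzero tensor whose components are harmonic on $\mathbb R^n\setminus\{0\}$ and bounded by $r^{-\mu}$. Since $0<\mu<n-2$, they extend across the origin and vanish by Liouville's theorem. This is again a contradiction. ∎

### The exact solution

Consider, for invariant $h$, the equation
$$\mathrm{Ric}(G_\varepsilon+h)+n(G_\varepsilon+h)+\delta^*_{G_\varepsilon+h}B_{G_\varepsilon}h=0. \tag{9}$$
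Its left side is $\mathcal E+\frac12L_\varepsilon h+Q(h)$. The remainder $Q$ consists of terms $h*\nabla^2h$, $\nabla h*\nabla h$ and $\mathrm{Rm}*h*h$, with coefficients smooth in $h$. Since $\rho\ge\varepsilon$ and $V\ge1$,
$$\|Q(h)-Q(h')\|_{0,\mu+2}\le C\varepsilon^{-\mu}\big(\|h\|_{2,\mu}+\|h'\|_{2,\mu}\big)\|h-h'\|_{2,\mu},$$
provided $\varepsilon^{-\mu}(\|h\|_{2,\mu}+\|h'\|_{2,\mu})$ is small. Moreover,
$$\theta:=\varepsilon^{-\mu}\sigma^{\mu+2}=\varepsilon^{2(n-2-\mu)/n}\to0 .$$
By (8) and Lemma 10, the map $h\mapsto-2L_\varepsilon^{-1}(\mathcal E+Q(h))$ is a contraction of a ball of radius $C\sigma^{\mu+2}$ for small $\varepsilon$. Its fixed point solves (9), is smooth by elliptic regularity, and satisfies
$$|h|+\rho|\nabla h|+\rho^2|\nabla^2h|\le C\theta V^{-q}.$$

Put $G=G_\varepsilon+h$ and $\omega=B_{G_\varepsilon}h$. We show that $\omega=0$. By (9), $\mathrm{Ric}_G=-nG+O(\theta\rho^{-2})$. Applying $B_G$ to (9) gives $\nabla^*\nabla\omega=\mathrm{Ric}_G(\omega)$. Since $2q>n$, we may integrate by parts:
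$$\int\big(|\nabla\omega|^2+n|\omega|^2\big)\le C\theta\int\rho^{-2}|\omega|^2. \tag{10}$$

On $G_{S,\varepsilon}$, the area radius $\bar r=|x|(1+v)^{2/(n-2)}$ satisfies $|\nabla\log\bar r|\le\bar r^{-1}$ and $\Delta\log\bar r=(n-2)\bar r^{-2}$. Integration by parts gives, for compactly supported $u$,
$$\int\bar r^{-2}u^2\le\frac4{(n-2)^2}\int|\nabla u|^2 .$$
On $|x|\le r_0$, the metrics $G$ and $G_{S,\varepsilon}$ are uniformly equivalent, and $\bar r$ is comparable to $\rho$. A fixed cutoff therefore gives
$$\int\rho^{-2}u^2\le C\int(|\nabla u|^2+u^2)$$
for all $u\in H^1(G)$, uniformly in $\varepsilon$. Take $u=|\omega|$. Then (10) forces $\omega=0$ for small $\varepsilon$, so $\mathrm{Ric}_G=-nG$.

Write $G=f^2d\tau^2+g$ over $\Omega=M_0\setminus\{|x|<\varepsilon\}$. The pair $(g,f)$ solves (1), with $f>0$ in the interior and $f=0$ on $\partial\Omega$. At infinity, $g-g_0$ and $f/V-1$ lie in $V^{-q}C^{2,\alpha}$. With $V$ as radial coordinate, $\Omega$ is ALH at rate $q$, with flat conformal infinity $\frac4{n^2}d\phi^2+|dz|^2$. This proves (i).

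### Manifolds that are not doubles

*Proof of (ii).* The universal cover $\tilde\Omega$ is $\mathbb R^2\times\mathbb R^{n-2}$ minus a periodic array of balls. Its metric and potential are invariant under rotation in $\phi$. In the deck group $\ell\mathbb Z^{n-2}$, replace the first generator by the screw motion
$$(\phi,z)\mapsto(\phi+\vartheta,\ z+\ell e_1).$$
Analogous quotients are known for periodic black holes with zero cosmological constant [RP].

The quotient $\Omega_\vartheta$ is a static ALH black hole with one boundary sphere, whose collar is isometric to that of $\partial\Omega$. Its conformal infinity is a flat torus $T_\vartheta$. Intrinsically, $T_\vartheta$ is the limit of $(\{f=t\},t^{-2}g)$ as $t\to\infty$.

An isometry $\Omega\to\Omega_\vartheta$ must preserve $f$, because it preserves the 1-jet of $f$ on the boundary. It would therefore make $T_\vartheta$ isometric to $T_0$. But $T_\vartheta$ has a closed geodesic of length $(\ell^2+4\vartheta^2/n^2)^{1/2}$, and $T_0$ has countable length spectrum. So $\Omega_\vartheta$ is not isometric to $\Omega$ for all but countably many $\vartheta$.

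For such a $\vartheta$, glue $(\Omega,f)$ to $(\Omega_\vartheta,-f)$ along the boundary. Near the seam this is the smooth double of $\Omega$, so the result is as required in (ii).

*Proof of (iii).* Take a connected $(k-1)$-fold cover of $\Omega$. It has one end and $k-1$ boundary spheres. Attach a copy of $(\Omega,-f)$ to each sphere. The result is smooth, complete, static and ALH, with $k$ ends.

By Theorem 3, the potential is unique up to scale in both constructions. If either manifold were the double of a static black hole, an isometry would therefore exchange $\{f>0\}$ and $\{f<0\}$. In (ii) these sets are not isometric. In (iii) the first is connected and the second is not. ∎

## References

[ACD] M. Anderson, P. Chruściel, E. Delay, *Non-trivial, static, geodesically complete, vacuum space-times with a negative cosmological constant*, arXiv:gr-qc/0211006.

[AMW] O. Aharony, S. Minwalla, T. Wiseman, *Plasma-balls in large N gauge theories and localized black holes*, arXiv:hep-th/0507219.

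[BM] G. Bunting, A. Masood-ul-Alam, *Nonexistence of multiple black holes in asymptotically Euclidean static vacuum space-time*, Gen. Rel. Grav. 19 (1987).

[CDK] P. Chruściel, E. Delay, P. Klinger, *On non-degeneracy of Riemannian Schwarzschild-anti de Sitter metrics*, arXiv:1710.07597.

[Ch] P. Chruściel, *On analyticity of static vacuum metrics at non-degenerate horizons*, Acta Phys. Polon. B 36 (2005).

[Co] J. Corvino, *Scalar curvature deformation and a gluing construction for the Einstein constraint equations*, Comm. Math. Phys. 214 (2000).

[CS] P. Chruściel, W. Simon, *Towards the classification of static vacuum spacetimes with negative cosmological constant*, J. Math. Phys. 42 (2001).

[DK] D. DeTurck, J. Kazdan, *Some regularity theorems in Riemannian geometry*, Ann. Sci. ENS 14 (1981).

[FT] P. Figueras, S. Tunyasuvunakool, *Localized plasma balls*, arXiv:1404.0018.

[Ga] G. Galloway, *On the topology of black holes*, Comm. Math. Phys. 151 (1993).

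[Gr] K. Gravel, *Uniqueness results for static asymptotically locally hyperbolic (ALH) manifolds*, arXiv:2611.31474.

[GSWW] G. Galloway, K. Schleich, D. Witt, E. Woolgar, *Topological censorship and higher genus black holes*, Phys. Rev. D 60 (1999).

[HM] G. Horowitz, R. Myers, *The AdS/CFT correspondence and a new positive energy conjecture for general relativity*, Phys. Rev. D 59 (1998).

[HMM] L.-H. Huang, D. Martin, P. Miao, *Static potentials and area minimizing hypersurfaces*, arXiv:1706.03734.

[HW] B. Harvie, Y.-K. Wang, *On the geometry and uniqueness of asymptotically locally hyperbolic static vacuum black holes*, arXiv:2509.18026.

[KN] S. Kobayashi, K. Nomizu, *Foundations of Differential Geometry*, Vol. I, 1963.

[Le] J. M. Lee, *Fredholm operators and Einstein metrics on conformally compact manifolds*, Mem. AMS 183 (2006).

[LR] P. LeFloch, L. Rozoy, *Existence of static axisymmetric solutions to the Einstein equations*, arXiv:2610.34555.

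[MB] *Static systems with many black holes and positive cosmological constant*, arXiv:2612.13691.

[RP] M. Reiris, J. Peraza, *A complete classification of $S^1$-symmetric static vacuum black holes*, Class. Quantum Grav. 36 (2019).

[SB] *Symmetry breaking Poincaré–Einstein metrics and non-extendable boundary Killing fields*, arXiv:2611.30754.

[Si] L. Simon, *Lectures on Geometric Measure Theory*, 1983.

[Wh] B. White, *The maximum principle for minimal varieties of arbitrary codimension*, Comm. Anal. Geom. 18 (2010).
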